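# Minimum Cut in Dynamic Streams: Optimal Space and Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass turnstile algorithm for $(1+\varepsilon)$-approximate weighted minimum cut. It uses $O(\varepsilon^{-1}n\log^2 n)+\tilde O(n)$ bits, polylogarithmic worst-case update time, and $\tilde O(n/\varepsilon)$ post-processing time. We also prove a lower bound of $\Omega(\varepsilon^{-1}n\log^2 n)$ bits. These results determine the space complexity up to a constant factor for $n^{-1+\Omega(1)}\le\varepsilon\le 1/\mathrm{polylog}\,n$. Earlier space bounds were tight only up to polylogarithmic factors, and the algorithms attaining them took at least quadratic post-processing time in the worst case.

## 1. Introduction

A *turnstile stream* on an $n$-vertex set $V$ is a fixed sequence of $n^{O(1)}$ updates. Each update adds an integer of magnitude at most $W=n^{O(1)}$ to the weight of a vertex pair. The final weights $w_e$ lie in $\{0,\dots,W\}$ and define a graph $G$.

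Let $w(S)$ be the total weight of the edges leaving $S$, and let $\lambda=\min_{\emptyset\ne S\subsetneq V}w(S)$. Logarithms are base 2, $\tilde O$ hides $\mathrm{polylog}\,n$ factors, and "with high probability" means $1-n^{-c}$ for any desired constant $c$.

### Previous results

Ding, Garces, Li, Lin, Nelson, Shah and Woodruff [1] approximate $\lambda$ within $1+\varepsilon$ using $\tilde O(n/\varepsilon)$ bits in insertion-only streams. They ask for the exact space complexity in dynamic streams. Cohen-Addad, Woodruff, Xie and Zhou [2] replace one factor of $\log n$ in the insertion-only bound by $\log(1/\varepsilon)$.

Liu, Nguyen, Shah and Woodruff [3] obtain $\tilde O(n/\varepsilon)$ bits in turnstile streams. With the sparsifier of Lin, Mirrokni and Woodruff [4], their update time is $\tilde O(1)$. Their decoder queries every near-minimum cut, and there can be $\Omega(n^2)$ of these.

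The lower bound in [1] is $\Omega(n/\varepsilon)$ for constant error. As noted there, the argument of Sun and Woodruff [5] gives one more logarithmic factor for error $1/n$.

| | Deletions | Space in bits | Update time | Post-processing |
|---|---|---|---|---|
| [1] | no | $\tilde O(n/\varepsilon)$ | $\tilde O(m)+(n/\varepsilon^2)^{1+o(1)}$ in total for $m$ edges | $\tilde O(n^2/\varepsilon^2)$ |
| [2] | no | $O(\frac n\varepsilon\log^c n\log\frac1\varepsilon)$, $c$ unspecified | $\mathrm{poly}(n)$ | all near-minimum cuts |
| [3] with [4] | yes | $\tilde O(n/\varepsilon)$ | $\tilde O(1)$ | all near-minimum cuts |
| **This paper** | yes | $O(\frac n\varepsilon\log^2n)+\tilde O(n)$ | $\tilde O(1)$ | $\tilde O(n/\varepsilon)$ |

### New results

**Theorem 1.** There is a constant $c_0$ such that the following holds for $1/n\le\varepsilon<1$. A one-pass turnstile algorithm outputs, with high probability, a cut of weight at most $(1+\varepsilon)\lambda$ and a number in $(1\pm\varepsilon)\lambda$. It uses

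- $O(\varepsilon^{-1}n\log^2n+n\log^{c_0}n)$ bits, including random bits and post-processing workspace;
- $\tilde O(1)$ worst-case time per update;
- $\tilde O(n/\varepsilon)$ time for initialization and post-processing.

**Theorem 2.** Fix $\gamma>0$ and let $n^{-1+\gamma}\le\varepsilon\le1/16$. A one-pass algorithm that produces either output of Theorem 1 with probability $2/3$ needs $\Omega(\varepsilon^{-1}n\log^2n)$ bits. This holds even if weights are at most $n^2$, edges are inserted and deleted with their full weight, and random bits are free. Without deletions, $\Omega(\varepsilon^{-1}n\log n)$ bits are needed.

The answer to the question of [1] is therefore
$$\Theta(\varepsilon^{-1}n\log^2n)\text{ bits}\qquad\text{for } n^{-1+\gamma}\le\varepsilon\le\log^{-c_0}n.$$
We do not obtain tight bounds for larger $\varepsilon$ or for unweighted graphs. For insertion-only streams a gap of $\log n$ remains.

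Theorem 1 rests on an optimal *for-each cut sketch*. Earlier sketches, both offline [6] and streaming [1, 3], have size $\tilde O(n/\varepsilon)$.

**Theorem 3.** Let $n^{-O(1)}\le\delta\le1/3$.

(a) For $1/(25n)\le\varepsilon<1$, there is a turnstile sketch of $O(\varepsilon^{-1}n\log n\log(1/\delta))$ bits with $\tilde O(1)$ worst-case update time. It defines a function $F$ such that, for each fixed $S$,
$$\Pr[\,|F(S)-w(S)|>\varepsilon w(S)\,]\le\delta .$$
After the stream, within the same space bound, it maintains a *current set* $S$, initially empty. *Toggling* a vertex in or out of $S$ takes $\tilde O(1/\varepsilon)$ time, and *reading* $F(S)$ takes $\tilde O(1)$ time.

(b) For $\varepsilon$ as in Theorem 2, every one-pass turnstile algorithm with this accuracy guarantee needs $\Omega(\varepsilon^{-1}n\log n\log(1/\delta))$ bits.

### Ideas and credit

From [3] we take the bucketing of edges by the hash values of their endpoints, with an exact signed counter in each bucket. Their estimator also needs an $\ell_1$-sampler per bucket. We replace it by an exactly unbiased formula in 13 linear measurements. The formula uses Indyk's Cauchy sketches [7] and Li's geometric-mean estimator [8].

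Our decoder uses Karger's tree packings [9], and the path decompositions and Monge structure of [10, 11]. Two points are new. Our Monge search does not accumulate error, which would otherwise cost a logarithmic factor in space. We also schedule all queries with $\tilde O(n)$ toggles in total.

The lower bound combines a gadget in the style of [12, 1], geometrically increasing weights as in [13], and decoding from intersection queries as in [14].

### Results we use

For a weighted graph $K$, write $K(S)$ for its cut weights and $\lambda_K$ for its minimum cut weight.

**Fact A** ([4, Theorem 1.1], at constant accuracy). There is a turnstile algorithm with $\tilde O(n)$ bits, $\tilde O(1)$ worst-case update time and $\tilde O(n)$ recovery time. With high probability it returns a graph $K$ with $\tilde O(n)$ edges such that
$$0.9\,w(S)\le K(S)\le1.1\,w(S)\quad\text{for all }S.\tag{1}$$

**Fact B** (Karger [9]). Let $K$ be a connected weighted graph with $m$ edges. In $\tilde O(m)$ time, with high probability, one can compute $\lambda_K$ and $O(\log n)$ spanning trees such that each cut with $K(S)\le\frac54\lambda_K$ is crossed at most twice by one of the trees.

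The tree statement is usually quoted for minimum cuts, but the same construction gives this form. It samples a multigraph with minimum cut $c=O(\log n)$ whose cuts are proportional to those of $K$ within $1\pm0.05$. Gabow's algorithm then finds $c$ spanning trees that use each sampled edge at most twice. A cut as above has fewer than $1.4c$ sampled edges, so the average tree crosses it fewer than three times.

**Fact C** (Nisan [15]). A seed of $O(\log^2n)$ bits generates $n^{O(1)}$ blocks of $O(\log n)$ bits that fool, with error $0.01$, every branching program of width $n^{O(1)}$ reading the blocks once in order. Any block can be computed from the seed in $\tilde O(1)$ time.

## 2. The sketch: proof of Theorem 3(a)

We first use real numbers and full independence. Section 2.3 removes both assumptions.

A standard Cauchy variable $\xi$ has density $1/(\pi(1+t^2))$. For independent copies $\xi_e$, the sum $\sum_e z_e\xi_e$ is distributed as $\|z\|_1\xi$. We call $\|z\|_1$ its *scale*. We use two standard integrals:
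$$\mathbb E|\xi|^p=\frac1{\cos(\pi p/2)}\quad(|p|<1),\qquad \mathbb E\frac{\xi^2}{\xi^2+a^2}=\frac1{1+a}\quad(a\ge0).\tag{2}$$
In particular, $\mathbb E|\xi|^{\pm1/3}=2/\sqrt3$ and $\mathbb E|\xi|^{\pm2/3}=2$.

### 2.1 Measurements

Let $g=\lceil480/\varepsilon\rceil$. Choose uniformly random functions $h:V\to[g]$ and $\beta:V\times[g]\to\{0,1\}$.

For $i<j$, *bucket* $(i,j)$ consists of the pairs $e=(u,v)$ with $h(u)=i$ and $h(v)=j$. Such a pair has *colour* $c\in\{0,1\}$ if $\beta(u,j)=\beta(v,i)=c$, and otherwise has no colour. Distinct buckets use disjoint bits of $\beta$. Pairs with $h(u)=h(v)$ are ignored.

Give each pair $e$ a vector $a_e\in\mathbb R^{13}$ with the following entries, using ten independent Cauchy variables:

- the number 1, and four Cauchy variables;
- for each $c\in\{0,1\}$, the indicator that $e$ has colour $c$, and three Cauchy variables multiplied by this indicator.

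Store a vector $A(v,j)\in\mathbb R^{13}$ for each $v\in V$ and $j\in[g]$. An update $\Delta$ to $e=(u,v)$ in bucket $(i,j)$ adds $\Delta a_e$ to $A(u,j)$ and subtracts $\Delta a_e$ from $A(v,i)$.

Fix $S$ and put $z_e=w_e(\mathbf 1_S(u)-\mathbf 1_S(v))$. Then
$$\sum_{u\in S,\ h(u)=i}A(u,j)+\sum_{v\in S,\ h(v)=j}A(v,i)=\sum_{e\text{ in bucket }(i,j)}z_ea_e.\tag{3}$$
Name the coordinates of (3), in the order listed above,
$$D,\ Z_1,\dots,Z_4,\qquad D_c,\ Y_{c,1},Y_{c,2},Y_{c,3}\quad(c=0,1).$$

### 2.2 The estimator

Fix $h$ and a bucket. Let $N=\sum_e|z_e|$ be the cut weight in the bucket, and let $N_c$ be the same sum over pairs of colour $c$. Let
$$\Phi=\sum_{(e,f)}|z_e||z_f|,$$
where $(e,f)$ ranges over ordered pairs of *vertex-disjoint* edges in the bucket.

With $\kappa=(\sqrt3/2)^3$, define
$$\hat N_c=\kappa\,|Y_{c,1}Y_{c,2}Y_{c,3}|^{1/3},\qquad R=\kappa\,|Z_1Z_2Z_3|^{-1/3},$$
$$X=|D|+16\,(\hat N_0\hat N_1-D_0D_1)\cdot R\cdot\frac{Z_4^2}{Z_4^2+D^2}.\tag{4}$$
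Set $X=0$ if some $Z_t$ is zero. The formula estimates each factor in the identity
$$N=|D|+(N^2-D^2)\cdot\frac1N\cdot\frac{N}{N+|D|}.$$

**Lemma 4.** Given $h$, we have $\mathbb EX=N$ and $\operatorname{Var}X\le260\,\Phi$.

*Proof.* If $N=0$ then $X=0$, so assume $N>0$.

If $e$ and $f$ share a vertex, then $z_ez_f\ge0$. Indeed, that vertex is the first endpoint of both or the second endpoint of both, and its side of the cut determines the sign of any nonzero $z_e$ or $z_f$.

The probability that $e$ has colour 0 and $f$ has colour 1 is $1/16$ if they are vertex-disjoint, and zero otherwise. Hence $\mathbb E[N_0N_1]=\Phi/16$. Pairs that share a vertex have $|z_e||z_f|-z_ez_f=0$, so also
$$\mathbb E[N_0N_1-D_0D_1]=\frac1{16}\sum_{\text{all }(e,f)}(|z_e||z_f|-z_ez_f)=\frac{N^2-D^2}{16}.$$

Put $H=\hat N_0\hat N_1-D_0D_1$. Given the colours, $\hat N_0$ and $\hat N_1$ are independent. By (2), $\hat N_c$ has mean $N_c$ and second moment $\frac{27}8N_c^2$. Thus $\mathbb EH=(N^2-D^2)/16$.

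We have $|D_c|\le N_c$ and $N_0N_1\le N^2/4$. The triangle inequality in $L^2$, applied given the colours, yields
$$\mathbb EH^2\le\left(\tfrac{35}8\right)^2\mathbb E[(N_0N_1)^2]\le\left(\tfrac{35}8\right)^2\frac{N^2\Phi}{64}.$$

By (2), $\mathbb ER=1/N$ and $\mathbb ER^2=27/(8N^2)$. The last factor of (4) lies in $[0,1]$ and has mean $N/(N+|D|)$. This factor, $H$ and $R$ are mutually independent. Therefore $\mathbb EX=N$, and
$$\operatorname{Var}X\le256\,\mathbb EH^2\,\mathbb ER^2\le4\left(\tfrac{35}8\right)^2\tfrac{27}8\,\Phi\le260\,\Phi.\qquad∎$$

**Lemma 5.** The sum $\hat w$ of (4) over all buckets satisfies $\mathbb E|\hat w-w(S)|\le24\,w(S)/g$.

*Proof.* Let $w'$ be the sum of $N$ over all buckets. Each edge is ignored with probability $1/g$, so $\mathbb E|w(S)-w'|=w(S)/g$.

Given $h$, the bucket estimators are independent and their means sum to $w'$. Two vertex-disjoint edges share a bucket with probability at most $2/g^2$. Lemma 4 gives
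$$\mathbb E(\hat w-w')^2\le260\,\mathbb E\sum_{\text{buckets}}\Phi\le520\,w(S)^2/g^2.$$
Since $\sqrt{520}<23$, the lemma follows. ∎

By Markov's inequality, $|\hat w-w(S)|\le\varepsilon w(S)/2$ with probability at least $0.9$.

### 2.3 Implementation

**Precision.** If $w(S)=0$, all measurements vanish and the answer is exact. Assume $w(S)\ge1$. Take a power of two $\Lambda=n^{O(1)}$ with $\Lambda\ge10^4(n^2+g^2)W/\varepsilon$.

Every positive scale is at least 1. A union bound shows that, with probability at least $0.99$:

- all Cauchy variables have magnitude at most $\Lambda$;
- all measurements $Y_{c,t},Z_t$ of positive scale have magnitude in $[\Lambda^{-1},\Lambda^2]$.

Write $\xi=\tan(\pi(U-\frac12))$ with $U$ uniform in $(0,1)$, and let $q$ be a large constant. From $O(\log n)$ leading bits of $U$, compute a multiple $\tilde\xi$ of $\Lambda^{-q}$ in $[-2\Lambda,2\Lambda]$ such that $|\tilde\xi-\xi|\le2\Lambda^{-q}$ whenever $|\xi|\le\Lambda$. Use $\tilde\xi$ in place of $\xi$. All counters can now be stored exactly in $O(\log n)$ bits.

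On the event above, each measurement changes by at most $2\Lambda^{1-q}$. The values $D,D_0,D_1$ and the measurements of scale zero do not change. While the other measurements have magnitudes in $[(2\Lambda)^{-1},2\Lambda^2]$, the partial derivatives of (4) with respect to them are at most $\Lambda^{O(1)}$, with an exponent independent of $q$. For large $q$, each $X$ therefore changes by at most $1/\Lambda$.

Evaluate (4) deterministically as a multiple of $1/\Lambda$, with error at most $1/\Lambda$. This takes $\tilde O(1)$ time. The result always has $O(\log n)$ bits, because nonzero measurements have magnitude at least $\Lambda^{-q}$. The total additional error is at most $g^2/\Lambda\le\varepsilon w(S)/2$.

**Random bits.** Store $h$ and $\beta$ explicitly, in $O(ng)$ bits. Following [7], generate the bits for the Cauchy variables by Fact C, with blocks indexed by (bucket, vertex pair) in lexicographic order.

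The final counters depend only on the final graph and the random bits. Fix that graph, $S$, $h$ and $\beta$. A branching program can compute the estimate one bucket at a time, keeping 13 partial sums and a running total. It has width $n^{O(1)}$, so the generator changes the failure probability by at most $0.01$.

One copy of the sketch thus uses $O(ng\log n)$ bits and fails with probability at most $0.12$. Let $F$ be the median of $O(\log(1/\delta))$ independent copies. A stream update changes two vectors in each copy, so it takes $\tilde O(1)$ time.

**Toggles.** In each copy, keep the vector (3) and the rounded value $X$ for every bucket, together with the sum of these values. This takes $O(g^2\log n)=O(ng\log n)$ bits.

Toggling $v$ adds or subtracts $A(v,j)$ in each of the $g-1$ buckets involving $h(v)$. We recompute those values and adjust the sum in $\tilde O(g)$ time. Additions are exact, so the value read depends only on the current set. This proves Theorem 3(a). ∎

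## 3. Searching a tree with few toggles

In this section $\lambda>0$, and we are given $\lambda_K$ and a graph $K$ with $\tilde O(n)$ edges satisfying (1).

Let $T$ be a spanning tree with root $r$, and let $T_u$ be the vertex set of the subtree at $u$. Up to complementation, the cuts crossed at most twice by $T$ are the sets $T_u$ and $S(u,v)=T_u\triangle T_v$, for distinct nonroot vertices $u,v$. Call these sets *tree cuts*.

**Proposition 6.** Let $\alpha\le1/(5\log n)$, and suppose $|F(S)-w(S)|\le\alpha w(S)$ for all tree cuts. There is an algorithm that makes $O(n\log^3n)$ toggles and reads, uses $\tilde O(n)$ other time and space, and reads $F$ only on tree cuts. If $T$ crosses some minimum cut of $G$ at most twice, then one of the cuts read has weight at most $(1+12\alpha)\lambda$.

Call a cut *promising* if $K(S)<\frac43\lambda_K$. By (1), every minimum cut of $G$ has $K(S)\le\frac{11}9\lambda_K$, so it is promising. Also by (1), every promising cut has $w(S)<2\lambda$.

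### 3.1 Monge search without accumulating error

Let $A_1\subsetneq\dots\subsetneq A_p$ and $B_1\subsetneq\dots\subsetneq B_q$ be vertex sets with $A_p\cap B_q=\emptyset$. Suppose that either all sets $A_i\cup B_j$ or all their complements are tree cuts. We call these tree cuts the *entries*, and write $M(i,j)$ for their weights.

Submodularity of the cut function gives the Monge inequality
$$M(i,j)+M(i',j')\le M(i,j')+M(i',j)\qquad(i<i',\ j<j').\tag{5}$$
Define the *width* as $\omega=|A_p\setminus A_1|+|B_q\setminus B_1|$.

**Lemma 7.** Suppose every row has an entry of weight at most $2\lambda$. Starting and ending at any given entry, with $O((\omega+1)\log n)$ toggles and reads, we can read a set of entries of which one has weight at most $\min M+12\alpha\lambda$.

*Proof.* Starting with all rows and columns, apply the following procedure to a nonempty row interval $I$ and a column interval $J$.

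1. Read the middle row $i$ of $I$ across $J$. Let $c$ be a column with the smallest reading.
2. Read column $c$ across all of $I$.
3. Recurse on $(I_{<i},J_{\le c})$ and $(I_{>i},J_{\ge c})$, omitting calls with no rows.

Let $m=\min_{j\in J}M(i,j)$. The choice of $c$ gives $M(i,c)\le\frac{1+\alpha}{1-\alpha}m\le(1+3\alpha)m$.

Say that $(i',j)\in I\times J$ is *dropped* if it belongs to neither recursive call. Then $i'=i$, or $i'<i$ and $j>c$, or $i'>i$ and $j<c$. In each case, using (5) for the last two,
$$M(i',c)-M(i',j)\le M(i,c)-M(i,j)\le3\alpha m.\tag{6}$$

We claim that at recursion depth $t$, every row of $I$ has an entry in $J$ of weight at most $2\lambda(1+3\alpha)^t$. This holds for $t=0$. If that entry is dropped, (6) lets us replace it by the entry in column $c$, and this column is in both recursive calls. The claim follows by induction. Since $t\le\log n$, we always have $m\le2e^{3/5}\lambda<4\lambda$.

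A minimum entry $(i^*,j^*)$ is dropped in some call. Step 2 of that call reads $(i^*,c)$. By (6), its weight is at most $\min M+12\alpha\lambda$.

A call of width $\omega'$ makes $O(\omega'+1)$ toggles and reads, including travel to and from its children. The children's widths sum to at most $\omega'$. There are $p\le\omega+1$ calls on $O(\log n)$ levels, which gives the stated cost. ∎

### 3.2 A restriction on promising cuts

**Lemma 8.** Let $x\in U\subseteq V$. Let $\mathcal Z$ be the set of nonroot vertices $v$ such that $T_v\cap U=\emptyset$ and $A\cup T_v$ is a promising cut for some $A$ with $x\in A\subseteq U$. Then $\mathcal Z$ is covered by two root-to-leaf paths.

*Proof.* It suffices to show that $\mathcal Z$ has no three vertices with pairwise disjoint subtrees. Suppose $v_1,v_2,v_3$ are such vertices, with promising cuts $S_i=A_i\cup T_{v_i}$.

Let $C_0=S_1\cap S_2\cap S_3$. For $i=1,2,3$, let $C_i$ consist of the vertices that lie in $S_i$ and in neither of the other two sets. These four sets are disjoint. They are nonempty because $x\in C_0$ and $v_i\in C_i$.

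The membership patterns $111,100,010,001$ have pairwise Hamming distance two. Checking each edge therefore gives the standard inequality
$$\sum_{i=0}^3K(C_i)\le\sum_{i=1}^3K(S_i).$$
The left side is at least $4\lambda_K$ and the right side is less than $4\lambda_K$, a contradiction. ∎

### 3.3 Proof of Proposition 6

Partition the nonroot vertices into *heavy paths* by joining each nonroot, nonleaf vertex to a child with largest subtree. A root-to-leaf path meets at most $\ell=1+\log n$ heavy paths. Consequently, **the set $\mathcal Z$ of Lemma 8 meets at most $2\ell$ heavy paths.**

For a heavy path $P$, let $T_P$ be the subtree of its top vertex. Then $\sum_P|T_P|\le n\ell$. The *length* of a subpath with top $a$ and bottom $b$ is $|T_a|-|T_b|$. This is the number of toggles that turn $T_b$ into $T_a$.

Number the vertices in preorder, visiting heavy children first. Subtrees and heavy paths are then intervals, so each vertex to be toggled can be listed in constant time.

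First read every $T_u$ by sweeping up each heavy path and returning to $\emptyset$. This costs $O(n\ell)$ toggles and reads.

**Tasks.** We cover the cuts $S(u,v)$ by matrices, called *tasks*, with rows $u$ and columns $v$.

1. For each ordered pair of heavy paths $P,Q$ with $T_P\cap T_Q=\emptyset$, take rows $P$ and columns $Q$.
2. For each pair with $T_Q\subsetneq T_P$, let $b_Q$ be the lowest vertex of $P$ whose subtree contains $T_Q$. Make two tasks with columns $Q$. One has the rows of $P$ strictly below $b_Q$, and the other has the remaining rows of $P$.
3. Split each heavy path into halves recursively. For each split, take the upper half as rows and the lower half as columns.

Every $S(u,v)$ occurs in some task. Within a task, either all entries are disjoint unions $T_u\cup T_v$, or all are complements of disjoint unions $(V\setminus T_u)\cup T_v$. Each task therefore has the form of Section 3.1.

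In each task, keep only the rows that contain a promising entry. Discard tasks with no rows left, and apply Lemma 7 to the others. A minimum cut is promising, so its row is kept. This proves the approximation guarantee. It remains to bound the cost and to find the kept rows.

**Cost of type 1.** Apply Lemma 8 with $U=T_P$ and $x$ the bottom vertex of $P$. It shows that $P$ shares a surviving task of type 1 with at most $2\ell$ other paths.

Reaching a task from $\emptyset$, solving it and returning costs $O((|T_P|+|T_Q|)\ell)$. The total is $O(\ell^2\sum_P|T_P|)=O(n\ell^3)$.

**Cost of type 2.** Fix $P$. For each $Q$ with a surviving task, let $I_Q$ be the smallest subpath of $P$ that contains $b_Q$ and the kept rows of both tasks.

We claim that each edge $zz'$ of $P$, with $z'$ the child, lies in at most $4\ell$ of the subpaths $I_Q$. If it lies in $I_Q$, one of two cases holds.

- The vertex $b_Q$ is at or above $z$, and a kept row $u$ is at or below $z'$. Then $T_u\cup T_v$ is promising for some $v\in Q$. Apply Lemma 8 with $U=T_{z'}$ and $x$ the bottom vertex of $P$.
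- The vertex $b_Q$ is at or below $z'$, and a kept row $u$ is at or above $z$. Then $(V\setminus T_u)\cup T_v$ is promising for some $v\in Q$. Apply Lemma 8 with $U=V\setminus T_{z'}$ and $x=r$.

Each case allows at most $2\ell$ paths $Q$, which proves the claim. Lengths add along a path, so
$$\sum_Q\operatorname{length}(I_Q)\le4\ell|T_P|.$$

Sweep the current set through the sets $T_b$, $b\in P$, from bottom to top, and then return to $\emptyset$. This costs $2|T_P|$. On reaching $b=b_Q$, solve the tasks of $Q$ and return to $T_b$. That detour costs $O((\operatorname{length}(I_Q)+|T_Q|)\ell)$.

Each $Q$ satisfies $T_Q\subsetneq T_P$ for at most $\ell$ paths $P$. Summing over $P$ gives $O(n\ell^3)$.

**Cost of type 3.** Consider a task obtained by splitting a subpath of length $d\ge1$. Its width is at most $d$, and its entries $T_u\setminus T_v$ have at most $d$ vertices. Starting and ending at $\emptyset$, it costs $O(d\ell)$.

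At each of the $O(\ell)$ splitting depths, the lengths within $P$ sum to at most $|T_P|$. The total is again $O(n\ell^3)$.

**Finding the kept rows.** This step uses only $K$, with a sweep as in [16]. For an edge $e$ of $K$ with weight $K_e$, let $\chi_e(u)$ indicate that $e$ crosses $T_u$. The support of $\chi_e$ corresponds to the tree path between the ends of $e$, so it is a union of at most $2\ell$ intervals. Moreover,
$$K(S(u,v))=\sum_eK_e\big(\chi_e(u)+\chi_e(v)-2\chi_e(u)\chi_e(v)\big).$$
This matrix is therefore a sum of $\tilde O(n)$ weighted indicators of rectangles.

Sweep over the rows $u$, keeping the current row in a segment tree that supports range addition and range minimum. The sweep takes $\tilde O(n)$ time. For each $u$, test its $O(\ell)$ tasks of type 3 by range-minimum queries.

Outside the path of $u$, repeatedly find the next column with value below $\frac43\lambda_K$, report its heavy path, and skip to the end of that path. Finding a report and identifying its task, if any, takes $\tilde O(1)$ time. For each $u$, the numbers of paths reported are at most:

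- $\ell$ for columns that are ancestors of $u$;
- $2\ell$ for descendants of $u$, by Lemma 8 with $U=V\setminus T_u$ and $x=r$;
- $2\ell$ for all other columns, by Lemma 8 with $U=T_u$ and $x=u$.

Sorting the reports gives all surviving tasks and their rows in $\tilde O(n)$ time and space. Discarded tasks of types 1 and 2 are never generated. ∎

## 4. Proof of Theorem 1

Let $\alpha=\min\{\varepsilon/25,\ 1/(5\log n)\}$. During the stream, run Fact A. Independently, run Theorem 3(a) with accuracy $\alpha$ and $\delta=n^{-c}$ for a large constant $c$.

After the stream, recover $K$. If $K$ is disconnected, output one of its components and the value 0, which is correct by (1). Otherwise compute $\lambda_K$ and the trees of Fact B. A minimum cut of $G$ has weight at most $\frac{11}9\lambda_K<\frac54\lambda_K$ in $K$, so some tree crosses it at most twice.

The trees are independent of $F$ and have $O(n^2\log n)$ tree cuts in total. By a union bound, with high probability $F$ is accurate on all of them. On this event, choosing the queries adaptively causes no difficulty.

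Run Proposition 6 on each tree. Output the cut $\hat S$ with the smallest reading, together with $F(\hat S)$. Then
$$(1-\alpha)\lambda\le(1-\alpha)w(\hat S)\le F(\hat S)\le(1+\alpha)(1+12\alpha)\lambda.$$
Since $\frac{1+\alpha}{1-\alpha}(1+12\alpha)\le1+25\alpha\le1+\varepsilon$, both outputs are correct.

The sketch takes $O(\alpha^{-1}n\log^2n)=O(\varepsilon^{-1}n\log^2n+n\log^3n)$ bits, and everything else takes $\tilde O(n)$ bits. Initialization draws the random bits and clears this memory. Updates take $\tilde O(1)$ time. Post-processing makes $O(n\log^4n)$ toggles and reads, each in $\tilde O(1/\varepsilon)$ time. Aborting if a budget is exceeded makes all these bounds worst-case. ∎

## 5. Lower bounds

### 5.1 Decoding a matching from intersection queries

**Lemma 9.** Let $s\ge6$ be even. There is a family $\mathcal C$ of at least $(s/2)!$ perfect matchings of the complete bipartite graph $K_{s,s}$, and a distribution $\mu$ on partial matchings, such that for distinct $\sigma,\tau\in\mathcal C$,
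$$\Pr_{M\sim\mu}[M\cap\sigma\ne\emptyset\text{ and }M\cap\tau=\emptyset]\ge1/32.$$

*Proof.* At most $\binom s{s/2}(s/2)!=s!/(s/2)!$ perfect matchings share at least $s/2$ edges with a given one. Greedy selection therefore gives at least $(s/2)!$ matchings such that $|\sigma\setminus\tau|\ge s/2$ for any two of them.

To sample $M$, take a uniformly random perfect matching and keep each edge independently with probability $1/8$. An edge $e\in\sigma\setminus\tau$ lies in $M$ with probability $1/(8s)$. Given this, some other edge of $\sigma\cup\tau$ lies in $M$ with probability at most $2s/(8(s-1))\le1/2$.

The events $M\cap(\sigma\cup\tau)=\{e\}$, for $e\in\sigma\setminus\tau$, are disjoint. Their total probability is at least $\frac s2\cdot\frac1{16s}=\frac1{32}$. ∎

### 5.2 Proof of Theorem 2

Let $s$ be even with $6\le s\le n^{\gamma/2}$, and let $1\le L\le\log n$ be an integer. Put
$$k=\lfloor1/(16\varepsilon)\rfloor,\qquad b=\lfloor n/(4s)\rfloor.$$
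For large $n$ we have $kL\le b$. We prove a lower bound of $\Omega(nkL\log s)$ bits. Alice and Bob share the algorithm's random string $\rho$.

**Alice's graph.** Take disjoint blocks $U_p,U'_p$ of $s$ vertices each, for $p\in\mathbb Z_b$. Among the remaining vertices, reserve $s$ helpers, a hub $r$ and a test vertex $t$.

For each $p\in\mathbb Z_b$, $0\le j<L$ and $0\le i<k$, Alice places an independent uniform member of $\mathcal C$ between $U_p$ and $U'_{p+jk+i}$. This matching has *level* $j$, and its edges have weight $2^j$. The block pairs are distinct because $kL\le b$. Every block vertex has exactly $k$ edges at each level.

Alice inserts all these edges and sends the algorithm's memory to Bob.

**One intersection query.** Let $\sigma$ be one of the matchings at level $j$, and suppose Bob knows all matchings at higher levels. Given a partial matching $M$ between the two blocks of $\sigma$, he decides whether $M\cap\sigma\ne\emptyset$ as follows.

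He first deletes the higher levels. Put $\eta=2^j$. Every block vertex now has weighted degree $d=k(2\eta-1)$, and
$$4d\varepsilon<\eta/2.\tag{7}$$
He then inserts the following edges, all on unused pairs.

- For each $uv\in M$, he takes a separate helper $y$. He joins $y$ to $u$ and to $v$ with weight $4d$, and to $r$ with weight $2d$. Call $\{u,v,y\}$ a *triple*.
- He joins $t$ to $r$ with weight $4d-\eta$.
- He joins every vertex outside the triples and $\{r,t\}$ to $r$ with weight $4d$.

Represent each cut by its side not containing $r$. A cut of weight less than $4d$ crosses no edge of weight $4d$, so it is a union of triples and possibly $\{t\}$. It contains at most one triple, since each triple sends weight $2d$ to $r$. The cut around the triple of $uv$ has weight
$$4d-2\eta\ \text{ if }uv\in\sigma,\qquad 4d\ \text{ otherwise}.\tag{8}$$

If $M\cap\sigma=\emptyset$, then $\{t\}$ has weight $4d-\eta$ and every other cut has weight at least $4d$. If $M\cap\sigma\ne\emptyset$, then $\lambda\le4d-2\eta$.

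By (7), a $(1\pm\varepsilon)$ estimate of $\lambda$ exceeds $4d-\frac32\eta$ exactly in the first case. Likewise, a $(1+\varepsilon)$-approximate minimum cut equals $\{t\}$ exactly in the first case. Either output thus answers the query.

By running a constant number of independent copies, we may assume that the answer is wrong with probability at most $1/1000$. Let $\Pi$ be the combined message.

**Decoding.** Bob answers the query for every $M$, restarting from $\Pi$ each time. By Markov's inequality, with probability at least $0.9$ the wrong answers have $\mu$-measure less than $1/64$. In that case Lemma 9 shows that $\sigma$ is the only member of $\mathcal C$ that disagrees with his answers on measure less than $1/64$. So Bob recovers $\sigma$ with probability at least $0.9$.

**Counting information.** List the matchings as $\sigma_1,\dots,\sigma_{bkL}$ in nonincreasing order of level. Fano's inequality gives
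$$H(\sigma_a\mid\Pi,\rho,\sigma_1,\dots,\sigma_{a-1})\le1+0.1\log|\mathcal C|.$$
The matchings are independent and uniform. By the chain rule, the length of $\Pi$ is at least
$$I(\sigma_1,\dots,\sigma_{bkL};\Pi\mid\rho)\ge bkL\,(0.9\log|\mathcal C|-1)=\Omega(nkL\log s).$$

Take $s$ to be the largest even integer at most $n^{\gamma/2}$. With $L=\lfloor\log n\rfloor$, the bound is $\Omega(\varepsilon^{-1}n\log^2n)$, and all weights are at most $4k2^L\le n^2$. With $L=1$ there are no deletions, and the bound is $\Omega(\varepsilon^{-1}n\log n)$. ∎

### 5.3 Proof of Theorem 3(b)

Use the same construction with $L=\lfloor\log n\rfloor$ and with $s$ the largest even integer at most $\min\{n^{\gamma/2},6/\delta\}$. The median of a constant number of copies of the sketch fails on a fixed cut with probability at most $\delta^{10}$.

Bob queries the cuts around the at most $s$ triples. By (7) and (8), this answers the intersection query with error at most $s\delta^{10}\le6\cdot3^{-9}<1/1000$. The rest of the proof is unchanged.

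Since $\delta\ge n^{-O(1)}$, we have $\log s=\Omega(\log(1/\delta))$. The bound is therefore $\Omega(\varepsilon^{-1}n\log n\log(1/\delta))$. ∎
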